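\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal universal sets for submodular functions:\\ a short proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adamczyk, Ueltzen and Vondr\'ak recently showed that one can fix
$n^{O(\epsilon^{-2}\log(1/\epsilon))}$ subsets of $[n]$ so that every nonnegative
submodular function attains at least $1/4-\epsilon$ times its maximum on one of them.
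We give a short, elementary proof of this theorem, with the same factor and the same
bound on the number of sets.

The original proof relies on the multilinear extension and on a comparison theorem for
Gaussian vectors. We replace both by the submodular inequality, applied at a point and
its mirror image. This lets us move $n$ nearly orthogonal vectors, one at a time, onto
just two vectors, and the factor $1/4$ appears as a right angle divided by $2\pi$.
A first-order sampling estimate then leaves only polynomially many sets.
\end{abstract}

\section{Introduction}

Maximizing a nonnegative submodular function\footnote{That is, a function
$f:2^{[n]}\to\R_{\ge0}$ with $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all
$A,B\subseteq[n]$.} over all subsets of $[n]$ is an abstract form of \textsc{Max-Cut}.
With polynomially many value queries, the best possible approximation ratio is $1/2$.
The hardness is due to Feige, Mirrokni and Vondr\'ak \cite{FMV}, and the ratio is
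attained by a randomized algorithm of Buchbinder et al.\ \cite{BFNS} and a deterministic
one of Buchbinder and Feldman \cite{BF}.

These algorithms choose their queries in the light of earlier answers. Randomness can
take the place of this adaptivity, since a uniformly random set is worth at least $1/4$
of the optimum in expectation \cite{FMV}. Giving up both leads to the following question.

\medskip

\emph{Can polynomially many subsets of $[n]$ be listed in advance so that, whichever
nonnegative submodular function is given, one of them comes within a constant factor of
its maximum?}

\medskip

Such a list is called a \emph{universal family}. For cut functions, the support of a
pairwise independent distribution will do. Chekuri, Ueltzen and Vondr\'ak \cite{CUV}
showed that for submodular functions such a support may capture only an
$O(1/\sqrt{\log n})$ fraction of the optimum. They also built families of size $n^{o(1)}$
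with ratio $\Omega(\log\log n/\log n)$. Adamczyk, Ueltzen and Vondr\'ak \cite{AUV} then
answered the question positively, with the optimal constant. Theirs is the only earlier
proof that we know of.

\subsection{Our results}

We give a simpler proof of the main theorem of \cite{AUV}.

\begin{theorem}[{\cite[Theorem 1.1]{AUV}}]\label{thm:main}
Let $n\ge2$ and $0<\epsilon<1/4$. There is a family $\cF\subseteq2^{[n]}$ of size
$n^{O(\epsilon^{-2}\log(1/\epsilon))}$, depending only on $n$ and $\epsilon$, such that
all nonnegative submodular functions $f$ on $2^{[n]}$ satisfy
\[
\max_{S\in\cF}f(S)\ \ge\ \Big(\frac14-\epsilon\Big)\max_{S\subseteq[n]}f(S).
\]
\end{theorem}

{\em Remark:} No family of polynomial size achieves a constant larger than $1/4$
\cite{FMV}. The two further theorems of \cite{AUV}, on estimating the mean of $f$, are
not treated here.

\medskip

We keep the plan of \cite{AUV}: cut nearly orthogonal vectors by a random hyperplane with
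a small random offset, and then discretize the hyperplane. The simplification is in the
analysis of these two steps, and mainly of the first.

\begin{itemize}
\item For the random hyperplane, \cite{AUV} uses a Slepian-type comparison theorem
\cite{Slepian,Muller}, proved there by smoothing, Gaussian interpolation, integration by
parts and a limit. This reduces the problem to a mixture of product distributions, which
is analyzed through concavity properties of the multilinear extension. We need none of
these tools. We compare directly with a configuration of \emph{two} vectors, which can be
reached by $n$ reflections.
\item For the discretization, \cite{AUV} uses a second-order Taylor expansion, a
truncation of the Gaussian tail and a volume estimate. We sample a fixed number of
coordinates of the normal vector. A first-order bound suffices, nothing is truncated, and
the count is a binomial coefficient.
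\end{itemize}

Apart from elementary facts about Gaussians, the only result we quote is Hoeffding's
inequality \cite{Hoeffding}: a sum of $k$ independent uniform signs is at least $\eta k$
with probability at most $e^{-\eta^2k/2}$, for any $\eta>0$.

The individual tools are not new. Pairing a point with its mirror image is the method of
two-point rearrangement \cite{BT}, and Lemma~\ref{lem:reflection} is in essence a special
case of Brock's two-point inequality for supermodular integrands \cite{Brock} (see
\cite[Section 6]{BH}). Changing one element at a time is familiar from the comparison of
submodular expectations under negative dependence \cite{CV,QS}. The sampling is Maurey's
empirical method \cite{Pisier}, applied to weighted votes as in \cite{SFBL}.
Lemma~\ref{lem:chain} rests on Edmonds' greedy weights \cite{Edmonds}; their use to
control the discretization, and the bound on their $\ell_1$-norm, are taken from
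\cite{AUV}. Our main contribution is the two-vector configuration in the proof of
Lemma~\ref{lem:gaussian}, which makes a general comparison theorem unnecessary.

\subsection{AI usage statement}

The argument and the text of this paper were produced by Claude, an AI model.

\subsection{Organization of the paper}

Section~\ref{sec:outline} explains the idea, defines the family and states the lemmas.
Section~\ref{sec:proofs} proves them and deduces Theorem~\ref{thm:main}.

\section{Outline of the Approach}\label{sec:outline}

Throughout, $f$ is nonnegative and submodular, and
\[
M=\max_{S\subseteq[n]}f(S),\qquad
\eta=\frac{\epsilon}{2}<\frac18,\qquad
k=\Big\lceil\frac{2\ln n}{\eta^2}\Big\rceil,\qquad
N=\Big\lceil\frac{k}{\eta^3}\Big\rceil .
\]

\subsection{Overview of the Technique}

\paragraph{Two vectors.}
Give each element a vector, and select the elements on the positive side of a random
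hyperplane, as in Goemans--Williamson rounding \cite{GW}. Suppose that we knew an optimal
set $S$. We could give one vector $a$ to all elements of $S$, and a nearly orthogonal
vector $b$ to all the others. With probability about $1/4$, the hyperplane has $a$ on its
positive side and $b$ on its negative side, and then it selects exactly $S$.

\paragraph{Moving one vector.}
If one vector is moved to a position that is at least as close to each of the others, the
expected value of $f$ cannot increase. To see this, pair each hyperplane with its image
under the reflection that exchanges the old and the new position. By $n$ such moves, a
nearly orthogonal configuration turns into the two-vector configuration of any set $S$.
So it is at least as good, although it was chosen without knowing $S$.

\paragraph{Discretization.}
Nearly orthogonal vectors fit into dimension $k=O(\eta^{-2}\log n)$. There we replace the
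normal vector by an average of $N$ sampled coordinate directions, which has only
$(1/\eta)^{O(k)}$ possible values up to scaling. Because the offset of the hyperplane is
random, each element changes sides with small probability. Submodularity turns this into
a small loss in value.

\subsection{Reflections and Gaussian rounding}

For a list $U=(u_1,\dots,u_n)$ of vectors in $\R^d$ and a point $g\in\R^d$, let
\[
H_U(g)=\{j\in[n]:\ip{u_j}{g}\ge0\},
\qquad
\val(U)=\E[f(H_U(G))],
\]
where $G$ is a standard Gaussian vector in $\R^d$.

\begin{lemma}\label{lem:reflection}
Let $U'$ arise from $U$ by replacing one entry $u_i$ with a vector $c$ of the same length.
If $\ip{u_j}{u_i}\le\ip{u_j}{c}$ for all $j\ne i$, then $\val(U)\ge\val(U')$.
\end{lemma}

Our starting configuration is a binary code, given by the usual Gilbert--Varshamov
argument.

\begin{lemma}\label{lem:vectors}
There are $v_1,\dots,v_n\in\{\pm1/\sqrt k\}^k$ with $\ip{v_i}{v_j}\le\eta$ whenever
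$i\ne j$.
\end{lemma}

Fix such vectors, independently of $f$. For $z\in\R^k$ and $t\in\R$, write
\[
R(z,t)=\{i\in[n]:\ip{v_i}{z}\ge t\}.
\]
From now on, $Z$ is a standard Gaussian vector in $\R^k$, and $T$ is an independent
Gaussian with mean $0$ and variance $\eta$.

\begin{lemma}\label{lem:gaussian}
$\E[f(R(Z,T))]\ge(\frac14-\eta)M$.
\end{lemma}

\subsection{Discretization by sampling}

The universal family is
\[
\cF=\big\{R(y,t):\ y\in\Z^k,\ \|y\|_1\le N,\ t\in\R\big\}.
\]
For a fixed $z$, the sets $R(z,t)$ form a chain. Perturbing a random member of a chain
loses little value.

\begin{lemma}\label{lem:chain}
Let $A$ and $C$ be jointly distributed random subsets of $[n]$, where $C$ is always an
initial segment of one fixed ordering of $[n]$. If $\Pr[i\in A\triangle C]\le\delta$ for
every $i$, then $\E[f(C)]\le\E[f(A)]+2\delta M$.
\end{lemma}

It follows that $\cF$ competes with every normal vector.

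\begin{lemma}\label{lem:sampling}
For every nonzero $z\in\R^k$,
\[
\E[f(R(z,T))]\ \le\ \max_{S\in\cF}f(S)+\frac{\|z\|_1}{k}\,\eta M.
\]
\end{lemma}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Analysis of Gaussian rounding}

\begin{proof}[Proof of Lemma~\ref{lem:reflection}]
We may assume that $c\ne u_i$. Since $\|c\|=\|u_i\|$, the reflection
\[
g\ \mapsto\ \bar g=g+\lambda(g)\,(c-u_i),
\qquad
\lambda(g)=\frac{2\ip{u_i-c}{g}}{\|u_i-c\|^2},
\]
exchanges $u_i$ and $c$. Hence $\ip{u_i}{\bar g}=\ip{c}{g}$ and
$\ip{c}{\bar g}=\ip{u_i}{g}$. As $\bar G$ has the same distribution as $G$, it suffices to
show that for every $g$,
\begin{equation}\label{eq:pair}
f(H_U(g))+f(H_U(\bar g))\ \ge\ f(H_{U'}(g))+f(H_{U'}(\bar g)).
\end{equation}
If $\ip{u_i}{g}$ and $\ip{c}{g}$ are both nonnegative or both negative, then $H_U$ and
$H_{U'}$ agree at $g$ and at $\bar g$, and \eqref{eq:pair} is an equality.

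Otherwise, after exchanging $g$ and $\bar g$ if necessary,
$\ip{u_i}{g}\ge0>\ip{c}{g}$. Then $\lambda(g)>0$, so the hypothesis gives
$\ip{u_j}{\bar g}\ge\ip{u_j}{g}$ for all $j\ne i$. Thus the sets
$A=H_U(g)\setminus\{i\}$ and $B=H_U(\bar g)\setminus\{i\}$ satisfy $A\subseteq B$.
Inequality \eqref{eq:pair} now reads
\[
f(A\cup\{i\})+f(B)\ \ge\ f(A)+f(B\cup\{i\}),
\]
which holds by submodularity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gaussian}]
Choose $S$ with $f(S)=M$. In $\R^{k+3}$, consider the vectors
\[
u_i=\big(v_i,\sqrt\eta,0,0\big),\qquad
a=\big(\mathbf 0,2\sqrt\eta,\sqrt{1-3\eta},0\big),\qquad
b=\big(\mathbf 0,2\sqrt\eta,0,\sqrt{1-3\eta}\big).
\]
Let $U=(u_1,\dots,u_n)$, and let $G$ be a standard Gaussian vector whose first $k+1$
coordinates are $(Z,-T/\sqrt\eta)$. Then $H_U(G)=R(Z,T)$, so we must bound $\val(U)$ from
below. All the vectors above have squared length $1+\eta$, and
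\[
\ip{u_j}{u_i}\le2\eta\quad(j\ne i),\qquad
\ip{u_j}{a}=\ip{u_j}{b}=2\eta,\qquad
\ip{a}{b}=4\eta .
\]
For $i=1,\dots,n$ in turn, replace $u_i$ with $c=a$ if $i\in S$, and with $c=b$ if
$i\notin S$. At step $i$, every other entry $x$ of the list is $a$, $b$, or some $u_j$ with
$j>i$. In each case
\[
\ip{x}{u_i}\le2\eta\le\ip{x}{c}.
\]
So Lemma~\ref{lem:reflection} applies at every step, and the final list $U^*$ satisfies
$\val(U)\ge\val(U^*)$.

We have $H_{U^*}(G)=S$ whenever $\ip{a}{G}\ge0>\ip{b}{G}$. In the plane spanned by $a$ and
$b$, this condition describes a wedge whose angle is the angle $\theta$ between $a$ and
$b$. The projection of $G$ to that plane has a uniformly random direction, so the
condition holds with probability $\theta/2\pi$. Since $\cos\theta\le4\eta$, and
$\arcsin s\le\pi s/2$ for $s\in[0,1]$, we have $\theta\ge\pi/2-2\pi\eta$. As $f$ is
nonnegative,
\[
\val(U)\ \ge\ \val(U^*)\ \ge\ \frac{\theta}{2\pi}f(S)\ \ge\ \Big(\frac14-\eta\Big)M.
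\qedhere
\]
\end{proof}

\subsection{Construction of nearly orthogonal vectors}

\begin{proof}[Proof of Lemma~\ref{lem:vectors}]
Choose the vectors one after another. By Hoeffding's inequality, each vector already
chosen rules out at most a fraction $e^{-\eta^2k/2}\le1/n$ of $\{\pm1/\sqrt k\}^k$. So a
candidate remains as long as fewer than $n$ vectors have been chosen.
\end{proof}

\subsection{Discretization of the normal vector}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Relabel the elements so that the initial segments are $[0]=\emptyset,[1],\dots,[n]$. Put
$w_i=f([i])-f([i-1])$ and $w(X)=\sum_{i\in X}w_i$. For every $X\subseteq[n]$,
submodularity gives
\[
f(X)-f(\emptyset)=\sum_{i\in X}\big(f(X\cap[i])-f(X\cap[i-1])\big)\ \ge\ w(X),
\]
with equality if $X$ is an initial segment. Therefore
\[
f(C)-f(A)\ \le\ w(C)-w(A)\ \le\sum_{i\in A\triangle C}|w_i|,
\]
and the right side has expectation at most $\delta\sum_i|w_i|$. Finally, with
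$P=\{i:w_i>0\}$,
\[
\sum_i|w_i|=2w(P)-w([n])\ \le\ 2f(P)-f(\emptyset)-f([n])\ \le\ 2M. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $e_1,\dots,e_k$ be the standard basis of $\R^k$. Consider the random vector that equals
$\|z\|_1\sgn(z_\ell)\,e_\ell$ with probability $|z_\ell|/\|z\|_1$, for $\ell\in[k]$. Its
mean is $z$. Let $Y$ be the average of $N$ independent copies of it, drawn independently
of $T$. Then $Y$ is a positive multiple of an integer vector of $\ell_1$-norm $N$, so
$R(Y,T)$ always belongs to $\cF$.

For each $i$, the number $\ip{v_i}{Y}$ is an average of $N$ independent variables with
mean $\ip{v_i}{z}$ and absolute value $\|z\|_1/\sqrt k$. Its standard deviation is thus at
most $\|z\|_1/\sqrt{kN}$. The sets $R(Y,T)$ and $R(z,T)$ disagree on $i$ only if $T$ falls
between $\ip{v_i}{Y}$ and $\ip{v_i}{z}$. The density of $T$ is at most
$1/\sqrt{2\pi\eta}\le1/(2\sqrt\eta)$, and $N\ge k/\eta^3$, so
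\[
\Pr\big[i\in R(Y,T)\triangle R(z,T)\big]
\ \le\ \frac{\E|\ip{v_i}{Y}-\ip{v_i}{z}|}{2\sqrt\eta}
\ \le\ \frac{\|z\|_1}{2\sqrt{\eta kN}}
\ \le\ \frac{\eta\|z\|_1}{2k}.
\]
Now apply Lemma~\ref{lem:chain} to $A=R(Y,T)$ and $C=R(z,T)$, ordering the elements by
decreasing $\ip{v_i}{z}$ with ties broken arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Average Lemma~\ref{lem:sampling} over $z=Z$, which is almost surely nonzero. Since
$\E\|Z\|_1\le k$, Lemma~\ref{lem:gaussian} gives
\[
\max_{S\in\cF}f(S)\ \ge\ \E[f(R(Z,T))]-\eta M\ \ge\ \Big(\frac14-2\eta\Big)M
=\Big(\frac14-\epsilon\Big)M .
\]
A vector $y\in\Z^k$ with $\|y\|_1\le N$ is determined by $k$ signs and $k$ nonnegative
integers of sum at most $N$. Each such vector yields at most $n+1$ sets $R(y,t)$. Using
$(N+k)/k\le2/\eta^3$, we obtain
\[
|\cF|\ \le\ (n+1)\,2^k\binom{N+k}{k}\ \le\ (n+1)\Big(\frac{4e}{\eta^3}\Big)^{k}
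= n^{O(\epsilon^{-2}\log(1/\epsilon))}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AUV}
M.~Adamczyk, R.~Ueltzen, and J.~Vondr\'ak,
\emph{Optimal universal sets for submodular functions}, arXiv:2611.23637, 2026.

\bibitem{BT}
A.~Baernstein II and B.~A. Taylor,
\emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space},
Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem{Brock}
F.~Brock, \emph{A general rearrangement inequality \`a la Hardy--Littlewood},
J. Inequal. Appl. \textbf{5} (2000), 309--320.

\bibitem{BF}
N.~Buchbinder and M.~Feldman,
\emph{Deterministic algorithms for submodular maximization problems},
ACM Trans. Algorithms \textbf{14} (2018), no.~3.

\bibitem{BFNS}
N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz,
\emph{A tight linear time $(1/2)$-approximation for unconstrained submodular maximization},
SIAM J. Comput. \textbf{44} (2015), 1384--1402.

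\bibitem{BH}
A.~Burchard and H.~Hajaiej,
\emph{Rearrangement inequalities for functionals with monotone integrands},
J. Funct. Anal. \textbf{233} (2006), 561--582; arXiv:math/0506336.

\bibitem{CUV}
C.~Chekuri, R.~Ueltzen, and J.~Vondr\'ak,
\emph{Universal set families for maximization of nonnegative submodular and XOS functions},
arXiv:2609.19528, 2026.

\bibitem{CV}
T.~C. Christofides and E.~Vaggelatou,
\emph{A connection between supermodular ordering and positive/negative association},
J. Multivariate Anal. \textbf{88} (2004), 138--151.

\bibitem{Edmonds}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra},
Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{FMV}
U.~Feige, V.~S. Mirrokni, and J.~Vondr\'ak,
\emph{Maximizing non-monotone submodular functions},
SIAM J. Comput. \textbf{40} (2011), 1133--1153.

\bibitem{GW}
M.~X. Goemans and D.~P. Williamson,
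\emph{Improved approximation algorithms for maximum cut and satisfiability problems using
semidefinite programming}, J. ACM \textbf{42} (1995), 1115--1145.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Muller}
A.~M\"uller, \emph{Stochastic ordering of multivariate normal distributions},
Ann. Inst. Statist. Math. \textbf{53} (2001), 567--575.

\bibitem{Pisier}
G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey},
S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique, Exp.~V.

\bibitem{QS}
F.~Qiu and S.~Singla, \emph{Submodular dominance and applications},
arXiv:2207.04957, 2022.

\bibitem{SFBL}
R.~E. Schapire, Y.~Freund, P.~Bartlett, and W.~S. Lee,
\emph{Boosting the margin: a new explanation for the effectiveness of voting methods},
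Ann. Statist. \textbf{26} (1998), 1651--1686.

\bibitem{Slepian}
D.~Slepian, \emph{The one-sided barrier problem for Gaussian noise},
Bell System Tech. J. \textbf{41} (1962), 463--501.

\end{thebibliography}

\end{document}
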